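# Plurality and Consensus: The Running Time of $h$-Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $h$-Majority, each of $n$ agents repeatedly samples $h$ agents and adopts the most frequent opinion in its sample. We show that the worst-case expected time to reach consensus from $k$ opinions is $\tilde\Theta(1+\min\{k/h^2,\sqrt n/h\})$, for every $h\ge3$ and $k\ge 2$. For $h\le n^{1/3}$ and $k\ge h^2$ we determine this time up to a constant factor. In particular, 3-Majority started from $n$ distinct opinions takes $\Theta(\sqrt{n/\log n})$ rounds. The proof treats the opinions as a population evolving under weak selection.

## 1 Introduction

Some of the simplest distributed algorithms describe a population whose members imitate one another. Agents have no names and no memory beyond a current opinion, and yet the population quickly comes to agree. The standard example is $h$-Majority, in which every agent polls $h$ random agents and joins the plurality. How long does agreement take when there are many opinions? How much does a larger poll help? What breaks the symmetry when all opinions are equally popular?

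Becchetti et al. [2] proved in 2014 that, in a range of parameters, $k$ opinions can survive for $\Omega(k/h^2)$ rounds. Finding the true consensus time has been an open problem since then [1, 6]. We solve it, viewing the process as alternating selection and sampling, as Livnat, Papadimitriou, Rubinstein, Valiant and Wan [10] did for the evolution of Boolean traits.

**Motivating example: everyone disagrees.** Take $h=3$, and let $x_i$ be the frequency of opinion $i$. An agent adopts $i$ with probability
$$p_i=x_i\Big(1+x_i-\sum_j x_j^2\Big).$$
This is natural selection, with popular opinions slightly fitter than the rest. An infinite population would follow the map $x\mapsto p$ and would stay forever at any uniform distribution. A finite population moves, because each generation is only a sample from $p$.

Suppose all $n$ agents start with different opinions. At first selection is negligible. After $t$ rounds a typical surviving opinion has frequency about $t/n$, and the luckiest has frequency about $t\ln n/n$. Selection needs about $1/y$ rounds to double an opinion of frequency $y$. So selection should take over at $t\approx\sqrt n$ for a typical opinion, but already at $t\approx\sqrt{n/\ln n}$ for the luckiest.

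**Note:** This calculation is only a heuristic. It ignores the competition between opinions, and it says nothing about other starting points or large $h$. We will prove that the second estimate is the correct one.

### Populations of opinions

Let $\tau$ be the number of rounds until consensus, and put
$$H=\binom h2,\qquad R=\sqrt{\frac{\ln n}{Hn}}.$$
Here $H$ measures the strength of selection, and $R$ is the frequency at which selection overtakes luck. Our first result limits the speed of the process.

**Theorem 1.** *Each of the following holds with probability at least $1-1/n$.*

1. *Let $y\ge R$. If the initial configuration is not a consensus and has no frequency above $y$, then $\tau>1/(20Hy)$.*
2. *Let $h\le n^{1/3}$ and let $n$ be large. Start with $k$ opinions whose numbers of supporters differ by at most one. Then, for an absolute constant $c>0$,*
$$\tau\ge c\,\frac kH\ln\frac{2}{kR}\quad\text{if } H\le k\le \frac cR,\qquad\qquad \tau\ge \frac{c\ln n}{\ln(2H/k)}\quad\text{if }2\le k<H.$$

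Our main result matches these bounds and makes no assumption of an initial bias.

**Theorem 2 (informal statement).** *From any configuration with at most $k$ opinions, the expected consensus time is $\tilde O(1+\min\{k/h^2,\sqrt n/h\})$. When $h\le n^{1/3}$ and $k\ge h^2$, the worst case is*
$$\Theta\Big(\frac K{h^2}\ln\frac{2K_*}{K}\Big),\qquad\text{where } K_*=h\sqrt{n/\ln n}\ \text{ and }\ K=\min\{k,K_*\}.$$

Up to logarithms, polling $h$ agents speeds up consensus by a factor of $h^2$ when there are few opinions, but only by a factor of $h$ when there are many.

### Outline of the paper

Section 2 describes the model and earlier work. Section 3 determines the strength of selection and proves Theorem 1. Section 4 states the main result precisely and sketches its proof, which is given in full in the Appendix. Section 5 discusses what remains open.

## 2 Consensus background and our model

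A *configuration* $x$ is the vector of opinion frequencies among the $n$ agents. In each round, every agent independently draws $h\ge3$ agents uniformly with replacement. It adopts a most frequent opinion in its sample, breaking ties uniformly at random.

Let $p=p(x)$ be the distribution of the adopted opinion. A round consists of a *selection step* $x\mapsto p$ and a *sampling step* $p\mapsto x'$, where $nx'$ is multinomial with parameters $n$ and $p$. We write $T(n,k,h)$ for the maximum of $\mathbf E\tau$ over configurations with at most $k$ opinions.

Most earlier work concerns $h=3$. Becchetti et al. [2] proved a lower bound of $\Omega(k\log n)$ for $k\le (n/\log n)^{1/4}$. For arbitrary $k$, Berenbrink et al. [3] gave the upper bound $\tilde O(n^{3/4})$, and Ghaffari and Lengler [9] improved it to $\tilde O(n^{2/3})$. Following work on the asynchronous process [5], Shimizu and Shiraga [11] obtained $\tilde\Theta(\min\{k,\sqrt n\})$. Their upper bound for arbitrary $k$ is $O(\sqrt n\log^2n)$ with high probability.

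For growing $h$ and $k$, d'Amore, D'Archivio, Giakkoupis and Natale [6] proved convergence in $O(\log n)$ rounds when there is an initial bias and $h$ is somewhat larger than $k\log n$. Their result shows that the lower bound $k/h^2$ cannot be raised beyond roughly $k/h$. To our knowledge, no matching bounds were known for general $h$, and the exact order was unknown even for $h=3$.

Our evolutionary viewpoint comes from [10]. That paper follows the average fitness of a population through alternating sampling and selection steps. Its key inequality says that the variance introduced by sampling is a tiny multiple of the expected gain in fitness. The total gain is bounded, so the accumulated sampling error is small, and the population cannot linger at a fixed point of the infinite-population dynamics.

Two steps of our proof also bound accumulated sampling error, with the power sums $\sum_i x_i^r$ in the role of fitness, for $r$ of order $\log n$ and larger. Our bounds hold over a fixed number of rounds, and these functions are convex rather than multilinear, so the sampling step itself contributes to the gain.

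We also use ideas from the consensus literature. The case $r=2$ is central in [5, 11], and the fact that selection increases inequality is used in [3]. Tracking the gap between two opinions goes back to [7, 9]. A reduction to two opinions within one poll also appears in [6].

**Notation.** Write $m=m(x)=\max_i x_i$, $m_t=m(x^t)$ and $\hat p=\max_i p_i$. Put
$$\sigma(y)=\frac{Hy}{1+Hy},\qquad F_r(x)=\sum_i x_i^r,\qquad \rho_r(x)=F_r(x)^{1/(r-1)}.$$
The quantity $\rho_r$ is a power mean of the frequencies, weighted by the frequencies themselves. It is therefore nondecreasing in $r$ and at most $m$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

We use Freedman's inequality [8]. If a martingale starts at $0$, has increments bounded by $b$, and has predictable quadratic variation at most $V$, then it ever reaches $y$ with probability at most $\exp(-y^2/(2V+2by/3))$.

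## 3 Weak selection in $h$-Majority

Call $f_i=p_i/x_i$ the *fitness* of opinion $i$. For large $h$ there is no convenient formula for it. The following comparison replaces one, and it is the only place where we use the details of the rule.

**Lemma 3.** *If $x_i\ge x_j>0$, then*
$$\frac{\sigma(x_i)}{16}\Big(1-\frac{x_j}{x_i}\Big)f_i\ \le\ f_i-f_j\ \le\ H(x_i-x_j).$$

*Proof.* Assume $i\ne j$ and put $\theta=x_j/x_i$. Let $P(a,b)$ be the probability that a poll contains $a$ copies of $i$ and $b$ copies of $j$, and that $i$ is adopted. It vanishes unless $a\ge\max\{b,1\}$. Exchanging the labels $i$ and $j$ shows that $p_j=\sum P(a,b)\theta^{a-b}$. Hence
$$x_i(f_i-f_j)=\sum_{a,b}P(a,b)\big(1-\theta^{a-b-1}\big).\tag{1}$$

Each factor $1-\theta^{a-b-1}$ is at most $\binom a2(1-\theta)$. If $a$ is the number of copies of $i$ in a poll, then $\binom a2$ has expectation $Hx_i^2$. This gives the upper bound.

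For the lower bound, let $b\ge1$. Fix the poll entries other than $i$ and $j$, and compare the counts $(a,b)$ and $(a+1,b-1)$. The first is $\theta(a+1)/b$ times as likely as the second. If $i$ can win with the first, it surely wins with the second. When $a=b$, it wins with probability at most $1/2$, and at most $1/3$ if $a=1$, because $h\ge3$. Therefore
$$P(a,a)\le\tfrac34\theta\,P(a+1,a-1),\qquad P(b+1,b)\le3P(b+2,b-1)\quad(b\ge1).$$

Put $S=\sum_{a-b\ge2}P(a,b)$. The first inequality and (1) give $x_i(f_i-f_j)\ge(1-\theta)S/4$. The two inequalities together give $p_i\le4S+P(1,0)$.

Let $D_\ell$ be the probability that $\ell$ draws have distinct opinions, none of them $i$ or $j$. Then
$$P(1,0)=x_iD_{h-1},\qquad S\ge P(2,0)\ge Hx_i^2D_{h-2}\ge Hx_iP(1,0).$$
Thus $p_i\le4S/\sigma(x_i)$, and the lower bound follows. ∎

**Corollary 4.**

1. *Selection preserves the order of the frequencies, $p_i\le x_i+Hx_i^2$, and $m\le\hat p\le m(1+Hm)$.*
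2. *If $x_i\ge x_j>0$, then $\dfrac{p_i}{p_j}-1\ge\Big(1+\dfrac{\sigma(x_i)}{16}\Big)\Big(\dfrac{x_i}{x_j}-1\Big)$.*
3. *If $r\ge b\ge1$, then $\|p\|_r/\|x\|_r\ge\|p\|_b/\|x\|_b\ge1$.*

*Proof.* Part 1 follows from the lemma and the identity $f_i-1=\sum_jx_j(f_i-f_j)$. For part 2, the lemma gives $f_i/f_j\ge1+\sigma(x_i)(1-x_j/x_i)/16$, and we multiply by $x_i/x_j$.

For part 3, let $\pi_r$ be the distribution proportional to $x_i^r$, so that $\|p\|_r/\|x\|_r=(\mathbf E_{\pi_r}f^r)^{1/r}$. Fitness is nondecreasing in frequency, so
$$\mathbf E_{\pi_r}f^r\ge\mathbf E_{\pi_b}f^r\ge(\mathbf E_{\pi_b}f^b)^{r/b}.$$
For $b=1$ the ratio of norms equals $1$. ∎

We can now prove the lower bounds.

*Proof of Theorem 1.* Let $M_i(t)=\sum_{u<t}(x_i^{u+1}-p_i^u)$. If we reveal one agent at a time, this is a martingale with increments bounded by $1/n$.

*Part 1.* We may assume $Hy\le1/20$, since $\tau\ge1$. Run for at most $1/(20Hy)$ rounds, stopping if $m$ exceeds $3y$. Until then $p_i\le4y$, and selection adds at most $9y/20$ in total to any frequency.

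The quadratic variation of $M_i$ is at most $1/(5nH)\le y^2/(5\ln n)$. Also $ny\ge20\ln n$, because $nHy^2\ge\ln n$. By Freedman's inequality, $M_i$ reaches $y$ with probability at most $n^{-2}$. If no $M_i$ does, all frequencies stay below $3y<1$.

*Part 2.* Put
$$\lambda=\frac Hk,\qquad e_t=\max_i\Big|x_i^t-\frac1k\Big|,\qquad\theta=\frac1{4k(1+\lambda)}.$$
Stop when $e_t>\theta$. Until then Lemma 3 gives $|f_i-1|\le2He_t$. Hence $|p_i-x_i|\le3\lambda e_t$ and $p_i\le2/k$.

We have $k\ln n\le n$. By Freedman's inequality, with probability at least $1-1/n$,
$$|M_i(t)|\le C\sqrt{t\ln n/(nk)}\qquad\text{for all }i\text{ and all }t\le n.$$
Since $e_0\le1/n$ and $t\le(1+\lambda)^t/\lambda$, it follows that
$$e_t\le A(1+\lambda)^t+3\lambda\sum_{u<t}e_u,\qquad\text{where } A=C\sqrt{\frac{(1+1/\lambda)\ln n}{nk}}.$$
Induction gives $e_t\le2A(1+7\lambda)^t$. Therefore $\tau>\ln(\theta/2A)/\ln(1+7\lambda)$, a bound that is less than $n$.

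If $k\ge H$, then $\theta/2A\ge c/(kR)$. If $k<H\le n^{2/3}$, then $\theta/2A\ge n^{1/7}/\lambda$. Together with $\tau\ge1$, these give the two claims. ∎

## 4 The main result

Here is the precise form of Theorem 2.

**Theorem 5.** *Let $h\ge3$ and $2\le k\le n$.*

1. *With $K_1=\min\{k,h\sqrt n\}$,*
$$T(n,k,h)=O\Big(\frac{K_1}{h^2}\ln\frac{2h\sqrt n}{K_1}+\ln n\Big).$$
2. *If $h\le n^{1/3}$, then with $K_*=h\sqrt{n/\ln n}$ and $K=\min\{k,K_*\}$,*
$$T(n,k,h)=O\Big(\frac K{h^2}\ln\frac{2K_*}K+\ln n\Big).$$
3. *If also $k\ge h^2$, then $T(n,k,h)=\Theta\big(\frac K{h^2}\ln\frac{2K_*}K\big)$.*

By Theorem 1, part 1 is tight up to a logarithmic factor for every $h$. For constant $h$, part 2 is tight for every $k$. Repeating an attempt $O(\log n)$ times turns each expectation bound into a high-probability bound. For $h=3$ this gives $O(\sqrt{n\log n})$.

The first difficulty is to show that luck produces an exceptional opinion as early as the heuristic predicts. Selection never decreases $F_r$, and sampling increases it on average (Lemma 9):
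$$\mathbf E F_r(x')-F_r(x)\ \ge\ \frac{r^2}{8n}F_{r-1}(x).\tag{2}$$
These inequalities form a ladder, in which each power sum drives the next. Climbing $\Theta(\log n)$ rungs forces a frequency of order $R$ within $O(1/(HR))$ rounds.

Expectations alone do not suffice, since high powers could be dominated by rare events. But while all opinions are small, the sampling variance is a tiny multiple of the expected gain, as in [10]. So (2) holds, up to a negligible error, along almost every trajectory.

Next, the leader may be only one of many nearly equal opinions. The same comparison of variance and gain shows that sampling raises a high norm of $x$ faster than a lower one. Selection cannot undo this, by Corollary 4. The two norms can separate only if the leader pulls ahead of almost all of the population (Lemma 12). Selection then amplifies this head start (Lemma 13).

Finally, once the leader is well above $R$, we use a potential summed over pairs of opinions (Lemma 14). A pair contributes little if one member is unpopular or if the two have different frequencies. Sampling separates tied pairs, and selection deals with all other pairs. The potential therefore contracts in every round, at a rate proportional to $\sigma(m)$.

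## 5 Discussion

We have found how the consensus time of $h$-Majority depends on the population, the poll and the number of opinions. The answer is set by the luckiest opinion. This is why an analysis of $F_2$ alone does not reach the exact order.

Three limitations remain.

- *Large polls.* For $k<h^2$ and $h\le n^{1/3}$, our bounds differ by a factor of $O(\log(2h^2/k))$. For $h>n^{1/3}$ they agree only up to a logarithmic factor. Closing these gaps would require a sharper form of Lemma 3 when polls contain many repetitions.
- *Exact comparison.* Berenbrink et al. [3] conjectured that increasing $h$ makes consensus stochastically faster. Our estimates lose constant factors and do not decide this.
- *Networks.* We use the fact that every agent polls the same distribution. Sparse graphs would need a different selection lemma.

We expect synchrony to be inessential, but have not proved this.

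**Conjecture:** *If one random agent updates at each step, then for constant $h$ the worst-case expected number of steps is $\Theta(n\,T(n,k,h))$.*

## References

1. L. Becchetti, A. Clementi, E. Natale. Consensus dynamics: an overview. *SIGACT News*, 2020.
2. L. Becchetti, A. Clementi, E. Natale, F. Pasquale, R. Silvestri, L. Trevisan. Simple dynamics for plurality consensus. SPAA 2014; *Distributed Computing*, 2017.
3. P. Berenbrink, A. Clementi, R. Elsässer, P. Kling, F. Mallmann-Trenn, E. Natale. Ignore or comply? On breaking symmetry in consensus. PODC 2017.
4. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
5. C. Cooper, F. Mallmann-Trenn, T. Radzik, N. Shimizu, T. Shiraga. Asynchronous 3-Majority dynamics with many opinions. SODA 2025.
6. F. d'Amore, N. D'Archivio, G. Giakkoupis, E. Natale. On the $h$-Majority dynamics with many opinions. DISC 2025.
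7. B. Doerr, L. A. Goldberg, L. Minder, T. Sauerwald, C. Scheideler. Stabilizing consensus with the power of two choices. SPAA 2011.
8. D. Freedman. On tail probabilities for martingales. *Annals of Probability*, 1975.
9. M. Ghaffari, J. Lengler. Nearly-tight analysis for 2-choice and 3-majority consensus dynamics. PODC 2018.
10. A. Livnat, C. Papadimitriou, A. Rubinstein, G. Valiant, A. Wan. Satisfiability and evolution. FOCS 2014.
11. N. Shimizu, T. Shiraga. 3-Majority and 2-Choices with many opinions. PODC 2025.

## Appendix A. Outline of proof

We assume throughout that $n$ exceeds a sufficiently large absolute constant. This loses nothing, since every round reaches consensus with probability at least $\hat p^{\,n}\ge n^{-n}$. Put
$$R_1=R(\ln n)^{1/5},\qquad G(y)=ny\,\sigma(y).$$
Theorem 5 follows from three propositions, one for each range of the leading frequency.

**Proposition 6.** *Let $q$ be an integer with $2\le q\le\ln n$, and let $2q/n\le a\le1/4$. From any configuration, $m$ reaches $a/2$ within $O(na/q+q)$ rounds, except with probability $O(ae^{5q})+4/(na)$.*

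**Proposition 7.** *Let $h\le n^{1/3}$ and $R\le m_0<R_1$. With probability at least $0.9$, $m$ reaches $R_1$ within $O\big(\frac{\ln(2m_0/R)}{Hm_0}+\ln n\big)$ rounds.*

**Proposition 8.** *There is a constant $G_1\ge 100$ such that, if $G(m_0)\ge G_1$, then with probability at least $0.9$ consensus is reached within $O\big(\frac{\ln G(m_0)}{\sigma(m_0)}+\ln n\big)$ rounds.*

Appendix B analyzes a single round. Appendix C proves Propositions 6 and 7, Appendix D proves Proposition 8, and Appendix E combines them.

## Appendix B. Gain and variance in one round

**Lemma 9.** *Let $r\ge2$ be an integer, and let $x'$ be sampled from $p$.*

1. *If $\hat p\le1/4$ and $r^2\le n/2$, then $\mathbf EF_r(x')\ge F_r(p)+\frac{r^2}{8n}F_{r-1}(p)$.*
2. $\mathbf EF_r(x')\le F_r(p)\exp\big(r^2/(2n\rho_r(p))\big)$.
3. $\operatorname{Var}F_r(x')\le\frac{r^2}n\big(\hat p+\frac{2r}n\big)^{2r-2}$.

*Proof.* Expanding powers in falling factorials gives
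$$\mathbf EF_r(x')=n^{-r}\sum_{j=0}^{r-1}S(r,r-j)\,(n)_{r-j}\,F_{r-j}(p),$$
where $S$ denotes Stirling numbers of the second kind.

For part 1, keep the terms $j=0,1$. Use $S(r,r-1)=\binom r2$, the bound $(n)_\ell/n^\ell\ge1-\binom r2/n$ for $\ell\le r$, and $F_r\le\hat pF_{r-1}$. The gain is at least
$$\frac1n\binom r2\Big(1-\frac1n\binom r2-\hat p\Big)F_{r-1}(p)\ge\frac{r^2}{8n}F_{r-1}(p).$$

For part 2, a partition into $r-j$ blocks is determined by a spanning forest with $j$ edges. So $S(r,r-j)\le\binom r2^j/j!$. The power mean inequality gives $F_{r-j}\le F_r\rho_r^{-j}$. Summing over $j$ proves the claim.

For part 3, we use the Efron–Stein inequality [4]. It states that $\operatorname{Var}Z\le\sum_v\mathbf E(Z-Z_v)^2$ whenever $Z$ is a function of independent inputs and $Z_v$ does not depend on input $v$.

Deleting one agent changes $F_r(x')$ by at most $r(X+1)^{r-1}/n^r$, where $X$ counts the other agents with its opinion. Given that opinion, $X$ is binomial with mean at most $n\hat p$. Size-biasing gives, for $a\ge1$,
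$$\mathbf E(X+a)^\ell\le(n\hat p+a)\,\mathbf E(X+a+1)^{\ell-1}.$$
Hence $\mathbf E(X+1)^\ell\le(n\hat p+\ell)^\ell$. Take $\ell=2r-2$ and sum over the agents. ∎

We also need to know that the leading frequency does not collapse over short periods.

**Lemma 10.** *With probability at least $49/50$, $m_t>m_0/100$ for all $t\le nm_0/500$.*

*Proof.* Let $X\sim\operatorname{Bin}(n,\hat p)$ be the next count of the current leader. Then
$$\frac1{nm(x')}\le\frac1{\max\{X,1\}}\le\frac1{X+1}+\frac3{(X+1)(X+2)}.$$
Taking expectations and using $\hat p\ge m$ gives $\mathbf E[1/m(x')]\le(1+3/(nm))/m$.

Thus $e^{-300t/(nm_0)}/m_t$ is a supermartingale until $m_t\le m_0/100$. The maximal inequality bounds the probability of this event, within the stated time, by $e^{0.6}/100<1/50$. ∎

The last tool turns an accelerating rate of progress into a time bound.

**Fact 11.** *Fix $\kappa\in(0,1]$, and let $0<\lambda\le1$, $L\ge1$ and $L'\ge0$. Suppose $\Lambda_0=0$ and every step satisfies*
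$$\Lambda_{t+1}-\Lambda_t\ge\kappa\min\big\{1,\ \lambda\max\{1,e^{\kappa(\Lambda_t-L)}\}\big\}.$$
*Then only $O_\kappa(L/\lambda+L')$ steps begin with $\Lambda_t<L+L'$.*

*Proof.* At most $1+L/(\kappa\lambda)$ steps begin below $L$. At most $1+1/\kappa+e^{-\kappa j}/(\kappa\lambda)$ begin in $[L+j,L+j+1)$. Sum over $j$. ∎

## Appendix C. The accumulated effect of sampling

### C.1 Proof of Proposition 6

Let $\zeta$ be the first round in which $\hat p\ge a$. Put
$$y_r(t)=F_r(x^t)/a^{r-1},\qquad s=\lceil900na/q^2\rceil,\qquad t_1=qs\le451na.$$
Then $y_1=1$, and $y_r(t)\le1$ for $t<\zeta$.

Before $\zeta$, Corollary 4 and Lemma 9 show that, for $2\le r\le q$, the expected gain in $y_r$ is at least $\frac{r^2}{8na}y_{r-1}(t)$. The conditional variance of $y_r(t+1)$ is at most $q^24^q/n$. In particular, each variance is at most $2aq^24^q$ times the expected gain in $y_2$.

Let $M_r$ be the martingale part of $y_r$, stopped at $\zeta$. Then $\mathbf EM_r(t_1)^2\le451aq^24^q$. By Kolmogorov's inequality, except with probability $O(ae^{5q})$,
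$$|M_r(t)|\le e^{-q}\qquad\text{for all }r\le q\text{ and }t\le t_1.$$
Assume this, and suppose that $\zeta>t_1$. Then for $t\le t_1$,
$$y_r(t)\ge\frac{r^2}{8na}\sum_{u<t}y_{r-1}(u)-e^{-q}.$$

Define $\beta_1=1$ and $\beta_r=\beta_{r-1}(e^2r/q)^2$. From $r!\ge(r/e)^r$ we get, for $r\ge2$,
$$\sqrt{\beta_r}\ge e^{r-2}q\,(r/q)^r.$$
Since $(r/q)^r\ge e^{-q/e}$, this gives $\beta_r\ge e^{-q}$ and $\beta_q>1$.

We claim that $y_r(t)\ge\beta_r$ whenever $(r-1)s\le t\le t_1$. By induction, at least $s$ terms of the sum are at least $\beta_{r-1}$. As $900/8>2e^4$, we obtain $y_r(t)\ge2\beta_r-e^{-q}\ge\beta_r$. For $r=q$ this contradicts $y_q\le1$.

Hence $\zeta\le t_1$. By Chebyshev's inequality, the next sampling step produces a frequency of at least $a/2$, except with probability $4/(na)$. ∎

### C.2 A head start for the leader

For the rest of Appendix C assume $h\le n^{1/3}$. Every $y\in[R/4,2R_1]$ then satisfies
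$$Hy\le n^{-1/7},\qquad ny\ge n^{1/7},\qquad y\le n^{-2/5}.\tag{3}$$
Say that a configuration has a *$\delta$-head start* if the opinions with $x_j\ge e^{-\delta/2}m$ have total frequency at most $1/\ln n$.

**Lemma 12.** *Let $R\le m_0<R_1$ and $\delta=R/m_0$. With probability $1-O(n^{-1/8})$, within $O(1/(Hm_0))$ rounds the process reaches a configuration that either has $m\ge2m_0$, or has $m>m_0/4$ and a $\delta$-head start.*

*Proof.* Put
$$b=\Big\lceil\frac{\ln n}{600\delta}\Big\rceil,\qquad r=27b,\qquad t_1=\Big\lceil\frac{4000}{Hm_0}\Big\rceil.$$
Then $r\le(\ln n)^2$ and $\delta r\le(\ln n)/20$. Let $\xi$ be the first time at which
$$m_t\notin(m_0/4,2m_0)\qquad\text{or}\qquad\rho_b(x^t)\le e^{-\delta}m_t.$$
The second condition implies a $\delta$-head start. Indeed, it says that $\sum_jx_j(x_j/m)^{b-1}\le e^{-\delta(b-1)}$. So the opinions above $e^{-\delta/2}m$ have total frequency at most $e^{-\delta(b-1)/2}\le1/\ln n$. We may therefore assume $\xi>0$.

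*Variance against gain.* Fix $t<\xi$ and $\ell\in\{b,r\}$. Let
$$\varepsilon_\ell(t)=\frac{F_\ell(x^{t+1})}{F_\ell(p^t)}-1,$$
and let $\mu_\ell(t)$ be its conditional mean. We have $\rho_\ell(p^t)\ge\rho_b(x^t)>e^{-\delta}m_t$, so $F_\ell(p^t)\ge n^{-1/20}m_t^{\ell-1}$. By (3), $\hat p=(1+o(1))m_t$ and $(\hat p+2\ell/n)^{\ell-1}\le2m_t^{\ell-1}$. Lemma 9 now gives
$$\frac{\ell^2}{9nm_t}\le\mu_\ell(t)\le\frac{2\ell^2}{nm_t},\qquad\operatorname{Var}\varepsilon_\ell(t)\le\frac{4\ell^2n^{1/10}}n\le n^{-1/4}\mu_\ell(t).\tag{4}$$

Since $nHm_0^2=\ln n/\delta^2$, the total gain $\sum\mu_\ell(t)$ before time $\min\{\xi,t_1\}$ is $O(r^2\delta^2/\ln n)=O(\ln n)$. By (3) and (4), the expectation of $\sum\varepsilon_\ell(t)^2$ over that period is $O(n^{-1/8})$.

Apply Kolmogorov's inequality to $\sum(\varepsilon_\ell-\mu_\ell)$ and Markov's inequality to $\sum\varepsilon_\ell^2$. With probability $1-O(n^{-1/8})$, both stay below $1/4$ in absolute value, for both values of $\ell$. Since $|\ln(1+z)-z|\le z^2$ for $|z|\le1/2$, we then have
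$$\Big|\sum_{u<t}\ln(1+\varepsilon_\ell(u))-\sum_{u<t}\mu_\ell(u)\Big|\le1\qquad\text{for }t\le\min\{\xi,t_1\}.\tag{5}$$
Assume (5) from now on.

*The leader does not fall.* Selection does not decrease $F_b$, so (5) gives $F_b(x^t)\ge F_b(x^0)/e$. Hence
$$m_t\ge\rho_b(x^t)\ge e^{-\delta-1/(b-1)}m_0>m_0/4.$$

*The norms separate.* Let $Y_t=\ln\|x^t\|_r-\ln\|x^t\|_b$. Selection does not decrease this quantity, by Corollary 4. Thus (4) and (5) give
$$Y_t-Y_0\ge\sum_{u<t}\frac{r/9-2b}{nm_u}-\frac2b\ge\frac{tb}{2nm_0}-\frac2b.$$

On the other hand, $\ln\|x\|_\ell=(1-1/\ell)\ln\rho_\ell(x)$. For $t<\xi$, both $\rho_b$ and $\rho_r$ lie in $[e^{-\delta}m_t,m_t]$. So $Y_t$ is within $\delta$ of $(1/b-1/r)\ln m_t$, which gives $Y_t-Y_0\le2\delta+1/b$.

Since $3/b\le\delta$, every $t\le t_1$ with $t<\xi$ satisfies
$$t\le\frac{6\delta nm_0}b\le\frac{3600}{Hm_0}.$$
Hence $\xi\le t_1$. ∎

### C.3 Amplifying the head start

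**Lemma 13.** *Let $R\le y<R_1$ and $\delta=R/y$. Suppose that $m_0>y/4$ and that $x^0$ has a $\delta$-head start. With probability at least $0.97$, $m$ reaches $R_1$ within $O\big(\frac{\ln(2y/R)}{Hy}+\ln n\big)$ rounds.*

*Proof.* For each surviving opinion let $g_j(t)=m_t/x_j^t-1$. Define
$$\beta_0=\frac{(\ln n)^{1/4}}\delta,\qquad\beta_{t+1}=\frac{\beta_t}{1+\sigma(m_t)/16},\qquad U_t=\sum_j\frac1{1+\beta_tg_j(t)}.$$
Stop at the first time $\eta$ at which $\beta_t<2$ or $m_t\le y/400$. Up to time $\eta$ we have $\beta_t\ge1$, so
$$\frac1{m_t}=\sum_j\frac1{1+g_j(t)}\le\beta_tU_t.\tag{6}$$

Each term of $U_0$ is at most $x_j/m_0$. If $g_j\ge\delta/2$, it is at most $3x_j/(\beta_0\delta m_0)$. The head start therefore gives $U_0\le C(\ln n)^{-1/4}/y$.

Consider one round before $\eta$. Call the current leader $1$, and put $\beta=\beta_{t+1}$. The leader's term equals $1$ and cannot increase.

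For $j\ne1$, let $N$ be the next combined count of opinions $1$ and $j$. If $N=0$, the term of $j$ vanishes. Otherwise let $Z$ be the fraction of these $N$ agents holding $j$. The new term is at most $u(Z)$, where
$$u(z)=\frac z{z+\beta(1-2z)}\quad(z\le\tfrac12),\qquad u(z)=1\quad(z>\tfrac12).$$
On $[0,1/2]$ we have $u''\le32\beta^2$, and the corner at $1/2$ is concave. Given $N$, the variable $Z$ has mean $\bar z=p_j/(p_1+p_j)\le1/2$ and variance at most $\bar z/N$. Hence
$$\mathbf E[u(Z)\mid N]\le u(\bar z)+16\beta^2\bar z/N.$$

Corollary 4 gives $u(\bar z)\le1/(1+\beta_tg_j(t))$ and $\bar z\le x_j/m_t$. Also $\mathbf E[\mathbf 1_{N\ge1}/N]\le2/(nm_t)$. Summing over $j$,
$$\mathbf E[U_{t+1}\mid x^0,\dots,x^t]\le U_t+\frac{32\beta_{t+1}^2}{nm_t^2}.$$

Before $\eta$, the sequence $\beta_t$ shrinks by a factor of at least $1+cHy$ per round. So the error terms sum, on every trajectory, to at most
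$$\frac{C\beta_0^2}{nHy^3}=\frac{C(\ln n)^{-1/2}}y.$$
Subtracting the accumulated errors from $U_t$ and adding this bound gives a nonnegative supermartingale. With probability at least $0.99$, therefore, $U_t\le C(\ln n)^{-1/4}/y$ for all $t\le\eta$. Put $\Lambda_t=\ln(\beta_0/\beta_t)$. Then (6) yields
$$m_t\ge\frac{y(\ln n)^{1/4}}{C\beta_t}=\frac RC\,e^{\Lambda_t}.\tag{7}$$

The decay of $\beta_t$ also gives $\eta=O(\ln\ln n/(Hy))$. This is $o(ny)$, because $nHy^2\ge\ln n$. By Lemma 10, with probability at least $49/50$ the process stops because $\beta_\eta<2$. In that case (7) gives $m_\eta\ge R_1$.

Finally, before $\eta$ we have $\Lambda_{t+1}-\Lambda_t\ge c\min\{1,Hm_t\}$, while $m_t$ satisfies both (7) and $m_t>y/400$. Fact 11 applies with $\lambda=Hy$, $L=\ln(Cy/R)$ and $L'=\ln\beta_0$, and gives the stated time. ∎

*Proof of Proposition 7.* Apply Lemma 12 repeatedly, restarting whenever the leading frequency doubles and stopping if it reaches $R_1$. There are $O(\ln\ln n)$ applications, so all succeed with probability $1-o(1)$. Their durations sum to $O(1/(Hm_0))$.

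If $R_1$ has not been reached, the last application supplies the hypothesis of Lemma 13 for some $y\ge m_0$. The function $\ln(2z)/z$ is nonincreasing on $z\ge1$ up to a constant factor, so that lemma finishes the proof. ∎

## Appendix D. Breaking the remaining ties

For a large constant $B$, define
$$\Delta(y)=\frac{By}{n\sigma(y)}=\frac{B(1+Hy)}{nH},\qquad q_{ij}(x)=\frac{x_ix_j}{m^2}\Big(1+\frac{(x_i-x_j)^2}{\Delta(m)}\Big)^{-1/2},$$
and let $Q=\sum_{i\ne j}q_{ij}$. Then
$$\frac{1-F_2(x)}{m^2\sqrt{1+G(m)/B}}\le Q(x)\le\frac1{m^2}.\tag{8}$$

**Lemma 14.** *There are constants $B$, $G_0$ and $c_0>0$ such that $G(m)\ge G_0$ implies $\mathbf EQ(x')\le e^{-c_0\sigma(m)}Q(x)$.*

*Proof.* Fix distinct opinions with $x_i\ge x_j>0$. Write $\sigma=\sigma(m)$, $\hat\sigma=\sigma(\hat p)$ and $G=G(m)$. Corollary 4 gives $\sigma\le\hat\sigma\le2\sigma$. In this proof the constants $C$ do not depend on $B$.

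*Removing the weights.* Let $\tilde x$ consist of $n-2$ agents sampled from $p$, together with one agent of each of the opinions $i$ and $j$. For every function $\Gamma$,
$$\mathbf E[x_i'x_j'\Gamma(x')]=(1-1/n)\,p_ip_j\,\mathbf E\Gamma(\tilde x).$$
Let $X$ count the supporters of the current leader among the $n-2$ agents, and set
$$z=\frac{\max\{X,1\}}{n\hat p},\qquad W=\frac{\tilde x_i-\tilde x_j}{\sqrt{\Delta(\hat p)}}.$$

For fixed $D$, the function $y^{-2}(1+D^2/\Delta(y))^{-1/2}$ is decreasing in $y$. Moreover $m(\tilde x)\ge z\hat p$ and $\Delta(z\hat p)\le\Delta(\hat p)(1+\hat\sigma|z-1|)$. By Cauchy–Schwarz,
$$\big(\mathbf Eq_{ij}(x')\big)^2\le\Big(\frac{p_ip_j}{\hat p^2}\Big)^2\,\mathbf E\big[z^{-4}(1+\hat\sigma|z-1|)\big]\ \mathbf E\frac1{1+W^2}.\tag{9}$$

We have $\mathbf Ez\ge1-2/n$ and $\mathbf E(z-1)^2\le C/(n\hat p)$. For $z\ge1/2$, use $z^{-4}\le1-4(z-1)+C(z-1)^2$. The event $z<1/2$ has probability at most $e^{-cn\hat p}$, and always $z\ge1/(n\hat p)$. Therefore
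$$\mathbf E\big[z^{-4}(1+\hat\sigma|z-1|)\big]\le1+\frac C{n\hat p}+\frac{C\sigma}{\sqrt{n\hat p}}\le1+\frac{C\sigma}{\sqrt G}.\tag{10}$$

*The sampling step.* Write $W=\bar w+\xi$, where
$$\bar w=\Big(1-\frac2n\Big)\frac{p_i-p_j}{\sqrt{\Delta(\hat p)}},\qquad v:=\mathbf E\xi^2=\Big(1-\frac2n\Big)\frac{\hat\sigma\,(p_i+p_j-(p_i-p_j)^2)}{B\hat p}.$$
Always $v\le4\sigma/B$. If $p_j\ge\hat p/4$, then also $v\ge\sigma/(4B)$, because $p_i+p_j-(p_i-p_j)^2\ge2p_j$.

The variable $\xi$ is a sum of independent centered terms whose squares are at most $8\sigma/B$. Hence $\mathbf E\xi^4\le C(\sigma/B)^2$ and $\mathbf E|\xi|^3\le C(\sigma/B)^{3/2}$.

Put $\phi(w)=1/(1+w^2)$ and $\theta=\bar w^2/(1+\bar w^2)$. Then
$$\frac{\phi''(\bar w)}{2\phi(\bar w)}=(4\theta-1)(1-\theta)\le5\theta-1.$$
The remainder in the second-order expansion of $\phi(\bar w+\xi)$ is at most $C\phi(\bar w)|\xi|^3$. For $|\xi|\le1$ this is Taylor's theorem. For $|\xi|>1$ it follows from $\phi(\bar w+\xi)\le2(1+\xi^2)\phi(\bar w)$. Thus
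$$\mathbf E\frac1{1+W^2}\le\frac{1+v(5\theta-1)+C(\sigma/B)^{3/2}}{1+\bar w^2}.\tag{11}$$

*The selection step.* Let $a_\ell=f_\ell m/\hat p$ be the fitness of opinion $\ell$ relative to the leader. Lemma 3 gives
$$a_\ell\le1-\frac\sigma{16}\Big(1-\frac{x_\ell}m\Big).\tag{12}$$
Put $w=(x_i-x_j)/\sqrt{\Delta(m)}$ and $s_i=\sigma(x_i)/16$. Corollary 4 gives $p_i-p_j\ge(1+s_i)f_j(x_i-x_j)$. Also $\Delta(\hat p)\le\Delta(m)\hat p/m$. Hence $\bar w\ge(1-2/n)(1+s_i)a_jw$.

Next, $a_i/(1+s_i)\le1-\sigma/48$. If $x_i\le m/2$ this follows from (12), and otherwise from $s_i\ge\sigma/32$. Since $1/n\le\sigma/G$, we conclude that
$$\frac{(p_ip_j/\hat p^2)^2}{(1+\bar w^2)\,q_{ij}(x)^2}=a_i^2a_j^2\,\frac{1+w^2}{1+\bar w^2}\le\Big(1+\frac{C\sigma}G\Big)\Big[a_j(1-\theta)+\theta\Big(1-\frac\sigma{48}\Big)\Big].\tag{13}$$

*Combining the steps.* Take $B\ge2000$.

If $p_j<\hat p/4$, then $a_j\le1-\sigma/32$. This follows from (12) when $x_j\le m/2$, and otherwise $a_j\le1/2$. The bracket in (13) is then at most $1-\sigma/48$, while $v(5\theta-1)\le16\sigma/B$.

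If $p_j\ge\hat p/4$, the bracket is at most $1-\theta\sigma/48$, while $v(5\theta-1)\le20\theta\sigma/B-\sigma/(4B)$.

In both cases (9)–(13) give
$$\Big(\frac{\mathbf Eq_{ij}(x')}{q_{ij}(x)}\Big)^2\le\exp\Big(-\frac\sigma{4B}+C\sigma\big(B^{-3/2}+G^{-1/2}\big)\Big).$$
Choose $B$ large and then $G_0$ large, and sum over pairs. ∎

*Proof of Proposition 8.* Let $\Lambda_t=\sum_{u<t}\sigma(m_u)$, and let $\eta$ be the first time at which $m_t\le m_0/100$. Take $G_1\ge10^4G_0$, so that Lemma 14 applies before $\eta$. Then $e^{c_0\Lambda_t}Q(x^t)$, stopped at $\eta$, is a supermartingale. With probability at least $0.99$,
$$Q(x^t)\le100\,e^{-c_0\Lambda_t}/m_0^2\qquad\text{for all }t\le\eta.\tag{14}$$

Put $L=c_0^{-1}\ln\big(200\sqrt{2G(m_0)}\big)$. We have $G(m_t)\le G(m_0)\max\{1,m_t/m_0\}^2$, and $1-F_2\ge1/2$ whenever $m_t\le1/2$. So (8) and (14) imply
$$m_t\ge\min\big\{\tfrac12,\ m_0e^{c_0(\Lambda_t-L)/3}\big\}\qquad\text{if }t\le\eta\text{ and }\Lambda_t\ge L.\tag{15}$$
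In particular, $\eta$ cannot occur once $\Lambda_t\ge L$.

Before $\eta$, reaching $\Lambda_t\ge L$ takes at most $1+100L/\sigma(m_0)$ rounds. If $G_1$ is large enough, this is less than $nm_0/500$. By Lemma 10 and (14), with probability at least $0.97$ the time $\eta$ never occurs and (14) holds forever.

Fact 11 and (15) now show that $\Lambda_t$ reaches $L+C\ln n$ within $O(L/\sigma(m_0)+\ln n)$ rounds. For a suitable $C$, (14) then gives $Q<n^{-2}$. By (8), every configuration other than a consensus has $Q\ge1/(n\sqrt{1+n})\ge n^{-2}$. ∎

## Appendix E. Proof of the main theorem

The number of opinions never increases, so $m_t\ge1/k$ always. It suffices to reach consensus within the claimed time with probability at least $1/2$ from every configuration, because we can restart after a failure.

Since $G(m)\le\min\{n,nHm^2\}$, the time in Proposition 8, started from leading frequency $m$, is
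$$O\Big(\frac{\ln(nHm^2)}{Hm}+\ln n\Big).\tag{16}$$

*Part 1.* Let $y$ solve $G(y)=G_1$. Then $ny\ge G_1$ and $y=O(1/\sqrt{nH}+1/n)$.

If $m_0<y$, apply Proposition 6 with $q=2$ and $a=2y$. This takes $O(\sqrt n/h+1)$ rounds and succeeds with probability at least $0.9$. The step is needed only if $k>1/y$. In that case either $K_1=\Theta(h\sqrt n)$, or $H>n$ and the step takes $O(1)$ rounds.

We now have $m\ge\max\{1/k,y\}\ge1/K_1$. Apply Proposition 8. Up to a constant factor, (16) is nonincreasing for $m\ge y$, and it is within the claimed bound.

*Part 2.* Note that $1/R=\Theta(K_*)$. If $m_0<R$, then $K=\Theta(K_*)$. In that case apply Proposition 6 with $a=2R$ and $q=\lfloor(\ln n)/20\rfloor$. Its hypotheses hold by (3), and its failure probability is $o(1)$. It takes
$$O\Big(\frac{nR}{\ln n}+\ln n\Big)=O\Big(\frac1{HR}+\ln n\Big)=O\Big(\frac{K_*}{h^2}+\ln n\Big)$$
rounds.

We now have $m\ge\max\{1/k,R\}=\Theta(1/K)$. If $m<R_1$, Proposition 7 brings $m$ to $R_1$ within the claimed time.

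For $m\ge R_1$ we have $G(m)\ge G_1$ and $nHm^2=(m/R)^2\ln n\le(m/R)^7$. So (16) is $O\big(\ln(2m/R)/(Hm)+\ln n\big)$. Since $m\ge\max\{1/k,R\}$, this is also within the claimed bound. All three stages succeed with probability at least $0.8-o(1)$.

*Part 3.* For $h^2\le K\le K_*$,
$$\frac K{h^2}\ln\frac{2K_*}K=\Omega\Big(\ln\frac{2K_*}{h^2}\Big)=\Omega(\ln n),$$
so the additive term in part 2 is absorbed. For the lower bound, apply part 2 of Theorem 1 to a balanced configuration with $\min\{k,\lfloor c/R\rfloor\}$ opinions. This number is at least $H$ and is $\Theta(K)$. ∎
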